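\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\begin{document}
\title{Noncommutative Equations and Hilbert's Thirteenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The relation between the coefficients of an equation and its roots can be read in two directions. Going from the roots to the coefficients, one meets the Vieta theorem and symmetric functions. Going back, one meets the theorems of Abel and Galois and then Hilbert's thirteenth problem.

Consider the equation
\begin{equation}
x^n+a_1x^{n-1}+\ldots+a_n=0,\qquad n\geq 2,
\end{equation}
with noncommuting coefficients. The first direction was worked out by Gelfand and Retakh [7], after earlier work of Fuchs and Schwarz [6]; see also Wilson [18]. They expressed the coefficients through the conjugates $y_k=v_kx_kv_k^{-1}$ of the roots, where the $v_k$ are Vandermonde quasideterminants. This paper treats the second direction. The question is Hilbert's: if a root is built from the coefficients by superposition of functions, how many variables must these functions have?

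For commuting coefficients, functions of one variable suffice when $n\leq5$, and the general septic reduces to
\begin{equation}
x^7+ax^3+bx^2+cx+1=0 .
\end{equation}
Hilbert [10] conjectured that (2) cannot be solved by continuous functions of two variables. Arnold [2] and Kolmogorov [13] disproved this. For algebraic functions the problem is open. The least number of variables, Brauer's resolvent degree [4], has upper bounds that are still being improved [15], but no lower bound greater than $1$ is known [5]. There are impossibility theorems when division is forbidden [12]. We know of no earlier result on the noncommutative question.

Here we answer it in every degree. We allow arbitrary noncommutative functions in the sense of Taylor [17], [11], that is, functions of matrices of all sizes which respect intertwining maps. No continuity is assumed. A {\it formula in $r$ variables} is a finite sequence of additions, multiplications and evaluations of such functions of at most $r$ variables. Inversion, radicals and the exponential are functions of one variable.

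A formula is considered near a {\it base point} $a^0=(a_1^0,\ldots,a_n^0)$ consisting of complex $d\times d$ matrices. We put $P_0(t)=t^n+a_1^0t^{n-1}+\ldots+a_n^0$ and always assume that $\det P_0(t)$ has no multiple roots. The base point is {\it scalar} if $d=1$. Precise definitions are in section 1.

\medskip
{\bf Theorem 1}. {\it Near a scalar base point, no formula in fewer than $n$ variables computes a root of (1). More generally, let $m\geq2$ of the coefficients be variable and the others be fixed complex numbers, with $a_n$ variable or nonzero. Then no formula in fewer than $m$ variables computes a root.}

\medskip
The bound is attained, since the root itself is a function of $m$ variables. In particular, Hilbert's conjecture about (2) is true for noncommuting coefficients, for continuous, holomorphic and algebraic functions alike. Also, (1) cannot be reduced to a finite sequence of equations with fewer parameters, so the reductions of Tschirnhaus and Bring have no noncommutative analogue.

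The same obstruction applies to every irrational expression in the roots.

\medskip
{\bf Theorem 2}. {\it Let $x_1,\ldots,x_n$ be the roots of (1) near a scalar base point, and let $f$ be a noncommutative rational function of them, defined at the base point. If a formula in fewer than $n$ variables computes $f$, then $f$ is a rational function of $a_1,\ldots,a_n$.}

\medskip
For example, the Vieta formulas show that $y_1+\ldots+y_n=-a_1$. Every shorter sum $y_1+\ldots+y_k$ requires $n$ variables, because it is irrational already for commuting coefficients. So does the product $v_2v_3\cdots v_n$, although for commuting coefficients it is just a square root of the discriminant.

If a formula is required to work only near a matrix base point, fewer variables may suffice. We find the exact number. Put
\[
r(n,d)=1+\left\lceil\frac{nd-1}{d^2}\right\rceil .
\]

{\bf Theorem 3}. {\it Near a base point of size $d$, no formula in fewer than $r(n,d)$ variables computes a root of (1). Near a generic base point of size $d$, every root is computed by a formula in $r(n,d)$ variables whose functions are holomorphic and algebraic.}

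\medskip
Note that $r(n,d)\geq2$ always. Thus even the quadratic equation cannot be solved by radicals, or by any functions of one variable, near any base point. Next, $r(n,1)=n$, as in Theorem 1. Finally, $r(n,d)=2$ for $d\geq n$. This is an algebraic counterpart of the Kolmogorov--Arnold theorem.

The lower bounds use the syntactic ideal of a power series, introduced by Reutenauer [16]. We show that for a superposition in few variables this ideal is never contained in the ideal of a certain curve of representations, whereas for a root it is. The way we cut a substituted series is close in spirit to Greibach's syntactic lemma for languages [9]. The residue formula in section 2 and the companion matrices in section 5 are classical tools for matrix polynomials [8].

\bigskip
{\bf 1}. We begin with the definitions.

\medskip
{\bf Definition}. {\it A domain is a set $\Omega$ of $r$-tuples of square complex matrices, of any sizes, which is invariant under simultaneous conjugation, and which contains a block triangular tuple if and only if it contains its diagonal blocks. A noncommutative function on $\Omega$ assigns to each $u\in\Omega$ a matrix $f(u)$ of the same size, so that $Tu_i=u_i'T$ for all $i$ implies $Tf(u)=f(u')T$.}

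\medskip
{\bf Example}. Polynomials and $u^{-1}$ are noncommutative functions. So is a holomorphic function of one matrix with spectrum in a given open set. So is any formal power series, on the domain of jointly nilpotent tuples.

\medskip
{\bf Remark}. One often allows any open set closed under direct sums in place of a domain. If such a set contains a scalar point $\mu$, the function extends by conjugation to all tuples $\mu+(\mbox{jointly nilpotent})$, and these form a domain. For $d=1$ we use no other tuples, so Theorems 1 and 2 hold with that definition too. For $d>1$ the condition on diagonal blocks is part of our hypotheses.

\medskip
A {\it formula in $r$ variables} is a finite sequence of terms. Each term is a variable coefficient, a complex constant, the sum or product of two earlier terms, or a noncommutative function of at most $r$ earlier terms. Its value is its last term.

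Call a tuple {\it infinitely near} $a^0$ if it is conjugate to a block triangular tuple whose diagonal blocks all equal $a^0$. Let $x^0$ be a root of (1) at $a^0$. A formula {\it computes this root} if its value at $a^0$ is $x^0$ and its value at every tuple infinitely near $a^0$ solves (1). Each such tuple is conjugate to tuples arbitrarily close to $a^0\oplus\ldots\oplus a^0$. So our requirement is weaker than validity in neighbourhoods of these direct sums.

We treat two cases together:
\begin{itemize}
\item[(A)] $d=1$, and $m$ coefficients are variable, as in Theorem 1. Put $\rho=m$.
\item[(B)] $d$ is arbitrary, and all coefficients are variable. Put $\rho=nd$.
\end{itemize}
Let $X$ be an alphabet with one letter for each entry of each variable coefficient. Put $F=\C\langle X\rangle$ and $A=\C\langle\langle X\rangle\rangle$. Let $\m$ be the maximal ideal of $A$, and write $f(0)$ for the constant term of $f$. We regard a variable coefficient $a_j$ as the element of $M_d(A)$ equal to $a_j^0$ plus its matrix of letters. Closures refer to the $\m$-adic topology.

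\medskip
{\bf Lemma 1}. {\it The terms of a formula defined at $a^0$ have natural values in $M_d(A)$. The value of a term $f(u_1,\ldots,u_r)$ lies in the closure of the algebra generated by the values of $u_1,\ldots,u_r$. If the formula computes $x^0$, its value is a root of (1) with constant term $x^0$.}

\medskip
{\it Proof}. We first recall why $f(u)$ is a polynomial in $u$ for every tuple $u\in\Omega$, say of size $k$; cf.\ [1]. Left multiplication by $u$ on $M_k(\C)$ is a direct sum of copies of $u$, and $f$ takes it to left multiplication by $f(u)$. The unital algebra $V$ generated by $u$ is an invariant subspace. The restriction of the tuple to $V$ lies in $\Omega$, and the inclusion of $V$ is an intertwining map. Hence $f(u)V\subset V$, and $f(u)\in V$.

The intertwining property also shows that $f$ preserves block triangular form and acts on the diagonal blocks separately. So a formula defined at $a^0$ is defined at every infinitely near tuple. One such tuple is the action of $a$ on $(A/\m^N)^d$ by left multiplication. By induction, each term evaluated there is left multiplication by an element of $M_d(A/\m^N)$, and this element is a polynomial in the arguments of the term. The projections $A/\m^{N+1}\to A/\m^N$ intertwine, so these elements are compatible. Pass to the limit. $\Box$

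\medskip
In Theorem 2, a formula computes $f\in A$ if its value in $A$ is $f$. A rational function is defined at the base point if it has an expression in which only series with nonzero constant term are inverted. By Gaussian elimination, the same operations give the entries of the inverse of any matrix with invertible constant term. This covers the quasideterminants $v_k$.

\bigskip
{\bf 2}. We attach to the equation a curve of representations of $F$. Let $t$ be a central variable and write
\[
P(t)=t^n+a_1t^{n-1}+\ldots+a_n=P_0(t)+\sum_{\xi\in X}P_\xi(t)\,\xi .
\]
Each $P_\xi(t)$ is an elementary matrix multiplied by $t^{n-j}$ for some $j\geq1$. Define a homomorphism
\[
\chi:F\to M_d(\C(t)),\qquad \chi(\xi)=-P_\xi P_0^{-1}.
\]
The matrices $\chi(\xi)$ span $M_d(\C(t))$ over $\C(t)$. We have
\begin{equation}
PP_0^{-1}=1-\sum_\xi\chi(\xi)\,\xi,\qquad P^{-1}=P_0^{-1}\sum_w\chi(w)\,w,
\end{equation}
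where $w$ runs over all words. For a $\C$-linear form $\ell$ on $M_d(\C(t))$ put
\[
g_\ell=\sum_w\ell(\chi(w))\,w\in A .
\]

{\bf Example}. Let $d=1$ and $P=t^2-1+\xi_1t+\xi_2$. Then $\chi(\xi_1)=t/(1-t^2)$ and $\chi(\xi_2)=1/(1-t^2)$. The kernel of $\chi$ is the ideal of the hyperbola $\xi_1^2-\xi_2^2+\xi_2=0$ in the commutative plane.

\medskip
{\bf Lemma 2}. {\it There is exactly one root $x\in M_d(A)$ of (1) with constant term $x^0$. It has the form $x=h_1h_0^{-1}$, where $h_0(0)=1$ and all entries of $h_0$ and $h_1$ are series $g_\ell$.}

\medskip
{\it Proof}. Write $P_0(t)=Q_0(t)(t-x^0)$ with $Q_0=\sum Q_{0,i}t^i$. Since $\det P_0$ has simple roots, $x^0$ is diagonalizable and $Q_0(\lambda)$ is invertible at each eigenvalue $\lambda$ of $x^0$. The linearization of (1) at $x^0$ is $h\mapsto\sum Q_{0,i}\,h\,(x^0)^i$. Applying it to the eigenvectors of $x^0$, we see that it is bijective. So the coefficients of $x$ exist and are unique, by induction on the length of a word.

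Now $P(t)=Q(t)(t-x)$, and the coefficients of the series $Q^{-1}$ have no poles at the eigenvalues of $x^0$. Let ${\rm res}$ denote the sum of the residues at these eigenvalues, applied to each coefficient. Put $h_i={\rm res}\,(t^iP^{-1}Q_0)$. By (3) the entries of $h_i$ are series $g_\ell$. The equality $(t-x)P^{-1}Q_0=Q^{-1}Q_0$ gives $h_1=xh_0$. Finally, $h_0(0)={\rm res}\,(t-x^0)^{-1}=1$. $\Box$

\medskip
{\bf Lemma 3}. {\it Let $I$ be an ideal of $F$ with $\chi(I)\neq0$. Then $\chi(p)$ is invertible for some $p\in I$, and $I+\ker\chi$ has finite codimension in $F$.}

\medskip
{\it Proof}. The $\C(t)$-span of $\chi(I)$ is a nonzero ideal of $M_d(\C(t))$. So the images of finitely many $p_i\in I$ span this algebra. The polynomial $\det\sum z_i\chi(p_i)$ in the $z_i$ is nonzero, hence nonzero at some complex point. This gives $p$.

Let $\Lambda_N$ be the image under $\chi$ of the polynomials of degree at most $N$. The entries of its elements are regular at infinity and have denominator $(\det P_0)^N$. Thus $\dim\Lambda_N\leq d^2(ndN+1)$. If $\delta=\deg p$, then $\chi(p)\Lambda_{N-\delta}\subset\Lambda_N\cap\chi(I)$. So the image of $\Lambda_N$ in $\chi(F)/\chi(I)$ has dimension at most $\dim\Lambda_N-\dim\Lambda_{N-\delta}$. If the quotient were infinite-dimensional, these differences would tend to infinity. That contradicts the linear bound. $\Box$

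\medskip
In the next lemma the letters commute.

\medskip
{\bf Lemma 4}. {\it (i) If $\q$ is a prime ideal of $\C[[X]]$ and $\det P(t)\equiv\det P_0(t)$ modulo $\q$, then $\q$ has height at least $\rho$.

(ii) The polynomial $\det P(t)$ is irreducible over $\C(X)$.}

\medskip
{\it Proof}. (i) It is enough to find $\rho$ elements of $\q$ with independent linear parts. In case (A) take the letters themselves.

In case (B) take the elements $\det P(\lambda_i)$, where $\lambda_1,\ldots,\lambda_{nd}$ are the roots of $\det P_0$. The adjugate of $P_0(\lambda_i)$ is a product $b_ib_i'$ of a nonzero column and a nonzero row, and $P_0(\lambda_i)b_i=0$. The linear part of $\det P(\lambda_i)$ is $b_i'\,(P-P_0)(\lambda_i)\,b_i$. The columns $(b_i,\lambda_ib_i,\ldots,\lambda_i^{n-1}b_i)$ are eigenvectors of the companion matrix of $P_0$ with distinct eigenvalues, so they form a basis of $\C^{nd}$. Therefore the vectors $(P-P_0)(\lambda_i)b_i$ take arbitrary independent values as the letters vary. The linear parts are thus independent.

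(ii) By the Gauss lemma we may work in $\C[X,t]$. In case (A), $P$ has degree one in $X$. A factor independent of $X$ divides some $t^{n-j}$, so it is a constant times a power of $t$. But $t$ does not divide $P$, by the hypothesis on $a_n$. In case (B), take the entries of $P(t)$ as new variables in place of the entries of $a_n$. Then $\det P(t)$ becomes the generic determinant, which is irreducible. $\Box$

\bigskip
{\bf 3}. We now find a property of series which survives superposition in few variables.

Let $\langle f,w\rangle$ be the coefficient of the word $w$ in $f$, extended to a pairing of $A$ with $F$. For $p\in F$ define continuous operators on $A$ by
\[
L_pf=\sum_w\langle f,pw\rangle w,\qquad R_pf=\sum_w\langle f,wp\rangle w .
\]
Every $L_p$ commutes with every $R_q$, and $L_{pq}=L_qL_p$. For a letter $\xi$,
\begin{equation}
L_\xi(fg)=(L_\xi f)g+f(0)L_\xi g,\qquad R_\xi(fg)=f\,R_\xi g+g(0)R_\xi f .
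\end{equation}
Iterating, we obtain
\begin{equation}
\begin{split}
L_p(fg)&\in(L_pf)g+{\rm span}\{L_vg:\ |v|\leq\deg p\},\\
R_p(fg)&\in f\,R_pg+{\rm span}\{R_vf:\ |v|\leq\deg p\},
\end{split}
\end{equation}
where $v$ runs over words. A product of subspaces will mean the span of the products of their elements.

Call a subspace $H\subset A$ {\it stable} if all $L_\xi$ and $R_\xi$ preserve it. Then $H^\perp\subset F$ is an ideal, and $L_pH=R_pH=0$ for $p\in H^\perp$. The closure of $H$ is stable and has the same orthogonal.

\medskip
{\bf Definition}. {\it A stable subspace $H$ is small if $\chi(H^\perp)\neq0$. A series is small if it lies in a small subspace.}

\medskip
In the language of [16], a series is small when its syntactic ideal is not contained in $\ker\chi$.

\medskip
{\bf Lemma 5}. {\it A sum of two small subspaces is small. The small series form a subalgebra of $A$ containing $F$.}

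\medskip
{\it Proof}. Let $H,H'$ be small. By Lemma 3 choose $p\in H^\perp$ and $q\in H'^\perp$ with invertible images. Then $\chi(pq)\neq0$, and $pq$ is orthogonal to $H+H'$. The span of $1$ and $X$ is small, because $\chi(\xi\xi')\neq0$ for some letters $\xi,\xi'$. So we may assume that $H$ and $H'$ contain $1$. Then $HH'$ is stable by (4), and $L_p(HH')\subset H'$ by (5). Hence $pq$ is orthogonal to $HH'$. $\Box$

\medskip
Let $Z$ be the algebra of polynomial invariants of $r$ matrices of size $d$ under simultaneous conjugation. We use the following classical facts; see [14]. The algebra $Z$ is finitely generated. The equivariant polynomial maps $M_d^r\to M_d$ form a finitely generated $Z$-module. The dimension of $Z$ is
\[
\kappa(r)=(r-1)d^2+1\quad(r\geq2),\qquad \kappa(1)=d .
\]
For $d=1$ these facts are trivial and $\kappa(r)=r$.

The next statement is the main step of the paper.

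\medskip
{\bf Proposition 1}. {\it Suppose that $\kappa(r)<\rho$. Let $u_1,\ldots,u_r\in M_d(A)$ have small entries. Then every element of the closure of the algebra generated by $u_1,\ldots,u_r$ has small entries.}

\medskip
{\it Proof}. Let $E$ be the span of the entries of all monomials in the $u_i$, including the identity. Choose a small subspace $H$ containing $1$ and the entries of the $u_i$. Choose $p\in H^\perp$ with $\chi(p)$ invertible, and put $\delta=\deg p$. We will show that $HEH$ is small. Its closure contains the closure of $E$, so this proves the proposition.

\smallskip
{\it Step 1: there is a finite-dimensional subspace $W$ with $R_pL_p(HEH)\subset WEW$.}

Let $W_{ij}\subset H$ be spanned by $1$ and the series $L_vR_{v'}b$, where $b$ is an entry of some $u_k$, $|v|\leq i$ and $|v'|\leq j$. Applying (4) to a monomial in the $u_k$, one factor at a time, gives
\[
L_\xi E\subset W_{10}E,\qquad R_\xi E\subset EW_{01}.
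\]
It follows from (4) that $HEH$ is stable. By induction on the length of $v$, it also follows that
\[
L_v(EH)\subset W_{\delta0}EH,\qquad R_v(W_{\delta0}E)\subset W_{\delta\delta}EW_{0\delta}\qquad(|v|\leq\delta).
\]
Since $L_pH=0$, formula (5) and the first inclusion give $L_p(HEH)\subset W_{\delta0}EH$. Since $R_pH=0$, formula (5) and the second inclusion give $R_p(W_{\delta0}EH)\subset W_{\delta\delta}EW_{0\delta}$. Take $W=W_{\delta\delta}$.

\smallskip
{\it Step 2: there is a prime ideal $\q\subset\C[[X]]$ of height less than $\rho$ such that $E$ has finite-dimensional image in ${\cal O}=\C[[X]]/\q$.}

Make the letters commute and evaluate invariants at $u$. This gives a homomorphism $Z\to\C[[X]]$. Let $\mathfrak n$ be the ideal of invariants vanishing at $u(0)$. The homomorphism extends to the local ring $Z_{\mathfrak n}$. Choose a system of parameters of this ring; it has at most $\kappa(r)$ elements. Let $\q$ be a minimal prime over their images. By Krull's theorem its height is at most $\kappa(r)<\rho$.

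Let $\pi:A\to{\cal O}$ be the natural map. A power of $\mathfrak n$ maps to zero in the domain ${\cal O}$, hence so does $\mathfrak n$. Thus every invariant takes a value in $\C$ at $\pi(u)$. All monomials in $r$ matrices are $Z$-linear combinations of finitely many equivariant maps. Therefore the monomials in $\pi(u)$ span a finite-dimensional space over $\C$, and $\pi(E)$ is finite-dimensional.

\smallskip
{\it Step 3: there is $q\in F$ orthogonal to $WEW$ with $\chi(q)\neq0$.}

The space $V=\pi(WEW)$ is finite-dimensional. Call a linear form $\varphi$ on ${\cal O}$ continuous if it vanishes on a power of the maximal ideal. For such $\varphi$ put
\[
q_\varphi=\sum_w\varphi(\pi(w))\,w\in F .
\]
Then $\langle f,q_\varphi\rangle=\varphi(\pi(f))$. Suppose, for a contradiction, that $\chi(q_\varphi)=0$ whenever $\varphi(V)=0$.

Choose a basis $b_i$ of $V$ and continuous forms $\varphi_i$ dual to it. This is possible because $V$ meets a high power of the maximal ideal in zero. For any continuous $\varphi$, the form $\varphi-\sum\varphi(b_i)\varphi_i$ vanishes on $V$. Hence $\chi(q_\varphi)=\sum\varphi(b_i)\chi(q_{\varphi_i})$. This says that
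\[
\sum_w\chi(w)\otimes\pi(w)\equiv\sum_i\chi(q_{\varphi_i})\otimes b_i
\]
modulo every power of the maximal ideal of ${\cal O}$. The right side is a finite sum. By (3) and the Krull intersection theorem, it is an inverse of $\pi(P)P_0^{-1}$ over the ring $\C(t)\otimes_\C{\cal O}$.

So the monic polynomial $\det\pi(P(t))$ divides, in ${\cal O}[t]$, a nonzero polynomial with complex coefficients. As ${\cal O}$ is a domain, $\det\pi(P(t))$ is then a product of factors $t-\lambda$ with $\lambda\in\C$. It therefore equals $\det P_0(t)$. This contradicts Lemma 4(i), and Step 3 is proved.

\smallskip
To finish, let $f\in HEH$. Steps 1 and 3 give $\langle f,pqp\rangle=\langle R_pL_pf,q\rangle=0$. But $\chi(pqp)\neq0$, since $\chi(p)$ is invertible. So $HEH$ is small. $\Box$

\medskip
Lemmas 1 and 5 and Proposition 1 give, by induction on the number of terms,

\medskip
{\bf Corollary}. {\it If $\kappa(r)<\rho$, then the value of any formula in $r$ variables defined at $a^0$ has small entries.}

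\bigskip
{\bf 4}. It remains to decide which functions of the roots are small.

Put ${\cal H}(f)=\{L_pf:p\in F\}$. By the theorem of Sch\"utzenberger and Fliess (see [3]), ${\cal H}(f)$ is finite-dimensional if and only if $f$ is a {\it rational series}. This means that $f$ is obtained from polynomials by sums, products and inverses of series with nonzero constant term.

\medskip
{\bf Proposition 2}. {\it Let $f$ be obtained from polynomials and series $g_\ell$ by sums, products and inverses of series with nonzero constant term. If $f$ is small, then $f$ is a rational series.}

\medskip
{\it Proof}. Call $f$ {\it admissible} if $L_p{\cal H}(f)$ is finite-dimensional for every $p\in\ker\chi$. Polynomials are admissible. So is $g_\ell$, because $L_p{\cal H}(g_\ell)=0$ for $p\in\ker\chi$. Sums of admissible series are clearly admissible. By (4),
\[
{\cal H}(fg)\subset{\cal H}(f)g+{\cal H}(g),\qquad{\cal H}(f^{-1})\subset(\C+{\cal H}(f))f^{-1};
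\]
for the second inclusion use $L_\xi(f^{-1})=-f(0)^{-1}(L_\xi f)f^{-1}$. Now (5) shows that products and inverses of admissible series are admissible. Thus the given $f$ is admissible.

Suppose that $f$ lies in a small subspace $H$. The ideal $J=H^\perp+\ker\chi$ has finite codimension by Lemma 3. For every $p\in J$ the space $L_p{\cal H}(f)$ is finite-dimensional.

Choose $N$ such that $F=J+F_{\leq N}$, where $F_{\leq N}$ denotes the polynomials of degree at most $N$. By induction on the degree, $J$ is generated as a left ideal by $J\cap F_{\leq N+1}$. Let $p_1,\ldots,p_k$ be a basis of this space. Since $L_{qp_i}f=L_{p_i}L_qf$, we have
\[
{\cal H}(f)\subset\{L_pf:p\in F_{\leq N}\}+\sum_iL_{p_i}{\cal H}(f).
\]
The right side is finite-dimensional. $\Box$

\medskip
{\it Proof of Theorem 2}. We are in case (A) with $m=n$, and $\kappa(r)=r<n=\rho$. By the Corollary, $f$ is small. By Lemma 2, each root has the form required in Proposition 2, and hence so does $f$. So $f$ is a rational series in the letters $a_j-a_j^0$. $\Box$

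\medskip
{\it Proof of Theorem 1 and of the first part of Theorem 3}. The hypotheses give $\kappa(r)<\rho$. Indeed, in Theorem 1 we have $\kappa(r)=r<m$. In Theorem 3, the number $r(n,d)$ is the least $r$ with $\kappa(r)\geq nd$.

Suppose that a formula in $r$ variables computes a root. By Lemma 1 its value is the series $x$ of Lemma 2. By the Corollary the entries of $x$ are small. By Lemma 2 and Proposition 2 they are rational series.

Now make the letters commute. Then $x$ becomes a matrix over $\C(X)$, and $\det(t-x)$ is a factor of $\det P(t)$ of degree $d<nd$. This contradicts Lemma 4(ii). $\Box$

\bigskip
{\bf 5}. We prove the second part of Theorem 3. Put $r=r(n,d)$ and $N=nd$, so that $r\geq2$ and $(r-1)d^2+1\geq N$. Call the base point {\it generic} if $a_1^0$ has distinct eigenvalues and $a_2^0$ has no zero entries in an eigenbasis of $a_1^0$.

Let $a$ be close to the direct sum of $k$ copies of $a^0$. The formula we construct does not depend on $k$. Its functions are built from arithmetic operations, inverses, and block entries of Riesz projections $\frac{1}{2\pi i}\oint(z-B)^{-1}dz$ along fixed contours. On the set where it is defined, such an expression is a holomorphic algebraic noncommutative function.

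\smallskip
{\it Matrix units}. Let $e_1,\ldots,e_d$ be the Riesz projections of $a_1$ around the eigenvalues of $a_1^0$. Each has rank $k$. Put $e_{11}=e_1$ and, for $\beta>1$,
\begin{equation}
e_{1\beta}=e_1a_2e_\beta,\qquad e_{\beta1}=e_\beta a_2e_1\,(e_{1\beta}a_2e_1+1-e_1)^{-1}.
\end{equation}
The inverse exists by genericity. We have $e_{1\beta}e_{\beta1}=e_1$, and then $e_{\beta1}e_{1\beta}=e_\beta$ by comparing ranks. So the $e_{\alpha\beta}=e_{\alpha1}e_{1\beta}$ are matrix units. Choose the basis of $\C^d$ in which they are the standard ones at $a^0$.

Let $D$ be the algebra of matrices commuting with all $e_{\alpha\beta}$. Any matrix $b$ can be written as $\sum b_{\alpha\beta}e_{\alpha\beta}$, with entries $b_{\alpha\beta}=\sum_\gamma e_{\gamma\alpha}be_{\beta\gamma}\in D$. So far we have used only arithmetic and functions of one variable.

\smallskip
{\it Reduction to $N$ elements of $D$}. Let $C$ be the companion matrix of $P$, with identities above the diagonal and last block row $(-a_n,\ldots,-a_1)$. Regard it as an $N\times N$ matrix over $D$. It is close to a complex matrix with distinct eigenvalues. Fix a cyclic row vector $v$ of that complex matrix, and let $T$ have rows $v,vC,\ldots,vC^{N-1}$.

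Then $T$ is close to an invertible complex matrix, so Gaussian elimination computes $T^{-1}$ by arithmetic and inversion. The matrix $C'=TCT^{-1}$ is a companion matrix over $D$. Let $c_1,\ldots,c_N\in D$ be the entries of its last row. Let $\tilde c_i$ be $c_i$ minus its value at the base point, which is a complex number.

\smallskip
{\it Packing}. We store the $\tilde c_i$ in $r$ matrices, described by their entries in $D$.
\begin{itemize}
\item The matrix $u_1$ is diagonal, with entries $\alpha+\tilde c_i$ for $\alpha=1,\ldots,d$.
\item The matrix $u_2$ has $1$ in the places $(1,\beta)$ with $\beta>1$. Its other $d^2-d+1$ entries have the form $1+\tilde c_i$.
\item The matrices $u_3,\ldots,u_r$ have entries $\tilde c_i$.
\end{itemize}
This provides $(r-1)d^2+1\geq N$ places. We use each $\tilde c_i$ once and put $0$ instead of $\tilde c_i$ in the unused places.

The Riesz projections of $u_1$ are $e_1,\ldots,e_d$. Formula (6) with $u_2$ in place of $a_2$ returns the same matrix units. So all the $c_i$ are recovered from $u_1,\ldots,u_r$. Let $\Pi'$ be the Riesz projection of $C'$ around the eigenvalues of $x^0$. Then each entry of $\Pi'$ is a noncommutative function of the $r$ variables $u_1,\ldots,u_r$.

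\smallskip
{\it The root}. The matrix $\Pi=T^{-1}\Pi'T$ is the corresponding Riesz projection of $C$. Let $Y$ be the block column $(1,x^0,\ldots,(x^0)^{n-1})$, where $x^0$ now stands for $\sum x^0_{\alpha\beta}e_{\alpha\beta}$. Write $\Pi Y=(Y_1,\ldots,Y_n)$. At the base point $\Pi Y=Y$, so $Y_1$ is invertible nearby.

The columns of $\Pi Y$ therefore span the image of $\Pi$, which is invariant under $C$. Hence $C\,\Pi YY_1^{-1}=\Pi YY_1^{-1}x$ for some matrix $x$. Comparing block rows gives $x=Y_2Y_1^{-1}$ and shows that $x$ solves (1). At the base point $x=x^0$. This completes the proof of Theorem 3. $\Box$

\medskip
{\bf Remark}. The construction needs only two variable coefficients to produce the matrix units. So it applies to Hilbert's septic (2) as well. That equation can be solved by algebraic functions of two variables near a generic triple of matrices of size $d\geq7$. By Theorem 1, no such formula exists near a scalar triple.

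\medskip
{\bf Remark}. Our lower bounds use matrices of unbounded size, even when the base point is scalar. They give no lower bound for the commutative resolvent degree.

\bigskip
{\bf References}

\small
\begin{enumerate}
\item[{[1]}] J. Agler, J. E. McCarthy, Global holomorphic functions in several noncommuting variables, Canad. J. Math. 67 (2015).
\item[{[2]}] V. I. Arnold, On functions of three variables, Dokl. Akad. Nauk SSSR 114 (1957).
\item[{[3]}] J. Berstel, C. Reutenauer, Noncommutative Rational Series with Applications, Cambridge Univ. Press, 2011.
\item[{[4]}] R. Brauer, On the resolvent problem, Ann. Mat. Pura Appl. 102 (1975).
\item[{[5]}] B. Farb, J. Wolfson, Resolvent degree, Hilbert's 13th problem and geometry, Enseign. Math. 65 (2019); arXiv:1803.04063.
\item[{[6]}] D. Fuchs, A. Schwarz, Matrix Vieta theorem, Amer. Math. Soc. Transl. Ser. 2, 169 (1995).
\item[{[7]}] I. Gelfand, V. Retakh, Noncommutative Vieta theorem and symmetric functions, arXiv:q-alg/9507010.
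\item[{[8]}] I. Gohberg, P. Lancaster, L. Rodman, Matrix Polynomials, Academic Press, 1982.
\item[{[9]}] S. A. Greibach, Chains of full AFL's, Math. Systems Theory 4 (1970).
\item[{[10]}] D. Hilbert, Mathematical problems, Bull. Amer. Math. Soc. 8 (1902).
\item[{[11]}] D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, Foundations of Free Noncommutative Function Theory, Amer. Math. Soc., 2014; arXiv:1212.6345.
\item[{[12]}] A. Khovanskii, Comments on J. F. Ritt's book ``Integration in Finite Terms'', arXiv:1908.02048, section 3.2.7.
\item[{[13]}] A. N. Kolmogorov, On the representation of continuous functions of several variables by superposition of continuous functions of one variable and addition, Dokl. Akad. Nauk SSSR 114 (1957).
\item[{[14]}] C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976).
\item[{[15]}] Z. Reichstein, F. Scavia, The resolvent degree of the general polynomial of degree $n$ is at most $n-\sqrt n$, arXiv:2612.01424.
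\item[{[16]}] C. Reutenauer, S\'eries formelles et alg\`ebres syntactiques, J. Algebra 66 (1980).
\item[{[17]}] J. L. Taylor, Functions of several noncommuting variables, Bull. Amer. Math. Soc. 79 (1973).
\item[{[18]}] R. L. Wilson, Invariant polynomials in the free skew field, Selecta Math. 7 (2001).
\end{enumerate}
\end{document}
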